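\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A martingale proof of a condition for rectifiability]
{A martingale proof of D\k{a}browski's sufficient condition for rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
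A Radon measure on $\R^d$ is $n$-rectifiable whenever the square functions of its $\alpha$ numbers and of its $\beta_2$ numbers are finite almost everywhere. This theorem of D\k{a}browski assumes nothing about densities or doubling, and it implies a criterion involving the Wasserstein distance $W_2$. We give a short, self-contained proof. We run a Metropolis chain through the scales and show that, along it, the smoothed density of the measure is a martingale up to errors quadratic in the flatness coefficients. Hence the density exists. The same conclusion for linear images of the measure produces tangent planes. No dyadic cubes, approximating surfaces or Littlewood--Paley estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\le n\le d$. A Radon measure $\mu$ on $\R^d$ is called \emph{$n$-rectifiable} when $\mu\ll\Hh^n$ and $\mu$ is carried by a countable union of Lipschitz images of $\R^n$. The book \cite{Mat} describes the classical ways of recognizing such measures. Here we are concerned with two criteria from \cite{Dab}, which ask that the distance from $\mu$ to flat measures be square summable over scales. Our purpose is to prove them in a much simpler way. We first recall the coefficients involved.

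\subsection{\texorpdfstring{$\beta$ and $\alpha$}{beta and alpha} coefficients}
The $\beta$ numbers go back to Jones \cite{Jon} and to David and Semmes \cite{DS}. For $x\in\supp\mu$ and $r>0$ put
\[
\beta_{\mu,2}(x,r)=\inf_L\bigg(\frac1{\mu(B(x,3r))}\int_{B(x,r)}\Big(\frac{\dist(z,L)}{r}\Big)^2\,d\mu(z)\bigg)^{1/2},
\]
where $L$ ranges over the $n$-planes meeting the open ball $B(x,r)$.

The $\alpha$ numbers, due to Tolsa \cite{Tol09}, also detect how evenly the mass is spread along the plane. Let $\Lip_1(B)$ be the class of $1$-Lipschitz functions supported in a ball $B$, and let
\[
F_B(\mu,\nu)=\sup_{g\in\Lip_1(B)}\Big|\int g\,d\mu-\int g\,d\nu\Big|,\qquad
\alpha_\mu(x,r)=\inf_{c,L}\frac{F_{B(x,r)}(\mu,c\,\Hh^n|_L)}{r\,\mu(B(x,3r))},
\]
with the infimum over $c\ge0$ and all $n$-planes $L$. The following is the main theorem of \cite{Dab}.

\begin{theorem}\label{thm:main}
If a Radon measure $\mu$ on $\R^d$ satisfies
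\begin{equation}\label{eq:hyp}
\int_0^1\big(\alpha_\mu(x,r)^2+\beta_{\mu,2}(x,r)^2\big)\,\frac{dr}{r}<\infty\qquad\text{for $\mu$-a.e. $x$,}
\end{equation}
then $\mu$ is $n$-rectifiable.
\end{theorem}

The converse holds by \cite{Tol15}. Earlier criteria used only one of the two coefficients, at the price of an extra hypothesis. Let $\beta^h_{\mu,2}$ be defined like $\beta_{\mu,2}$, with $r^n$ in place of $\mu(B(x,3r))$.

\begin{theoremalph}[\cite{AT,ENV}]\label{thm:A}
A Radon measure $\mu$ is $n$-rectifiable if, at $\mu$-a.e. $x$, we have $\int_0^1\beta^h_{\mu,2}(x,r)^2\,\frac{dr}r<\infty$, the upper $n$-density is positive, and the lower $n$-density is finite.
\end{theoremalph}

\begin{theoremalph}[\cite{ATT}]\label{thm:B}
A Radon measure $\mu$ is $n$-rectifiable if, at $\mu$-a.e. $x$, we have $\int_0^1\alpha_{\mu}(x,r)^2\,\frac{dr}r<\infty$ and
$\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$.
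\end{theoremalph}

An example in \cite{ATT} shows that the doubling hypothesis cannot be dropped from Theorem \ref{thm:B}. Related results were obtained earlier in \cite{ADT} and, for $n=d=1$, in \cite{Orp}.

The proofs in \cite{AT,ATT,Dab} follow a common scheme, which is also the basis of the recent parabolic extension \cite{BGHH}. One stops at the places where the density or the approximating plane has changed too much, builds a Lipschitz surface through the remaining region, and shows that little mass was lost. In \cite{Dab} this takes the David--Mattila lattice, five families of stopping cubes, a Whitney extension, an approximating measure on the graph, Littlewood--Paley theory and Dorronsoro's theorem.

We use none of these tools, nor Theorems \ref{thm:A} and \ref{thm:B}, nor Preiss's theorem \cite{Pre}. Apart from elementary measure theory, we need only the differentiation of Radon measures and the convergence of $L^2$-bounded martingales. Our argument is qualitative: it proves Theorem \ref{thm:main} in full, but it does not aim at the quantitative main lemma of \cite{Dab}.

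\subsection{\texorpdfstring{$\alpha_2$}{alpha 2} coefficients}
For two measures of equal finite mass, $W_2(\mu,\nu)^2$ is the infimum of $\int|z-w|^2\,d\pi(z,w)$ over the measures $\pi$ with marginals $\mu$ and $\nu$. Fix a radial Lipschitz function $\chi$ with $\one_{B(0,2)}\le\chi\le\one_{B(0,3)}$. For $B=B(x,r)$ write $\chi_B(z)=\chi((z-x)/r)$ and, following \cite{Tol12}, set
\[
\alpha_{\mu,2}(x,r)=\inf_L\frac{W_2(\chi_B\,\mu,\ a\,\chi_B\,\Hh^n|_L)}{r\,\mu(B(x,3r))^{1/2}}.
\]
Here $L$ meets $B$, and the constant $a$ makes the two masses equal. (The further conditions imposed on $\chi$ in \cite{Tol12,Dab} play no role below.) Since $\alpha_{\mu,2}$ dominates both $\alpha_\mu$ and $\beta_{\mu,2}$, see Lemma \ref{lem:alpha2}, Theorem \ref{thm:main} contains the second criterion of \cite{Dab}.

\begin{theorem}\label{thm:W2}
If a Radon measure $\mu$ on $\R^d$ satisfies $\int_0^1\alpha_{\mu,2}(x,r)^2\,\frac{dr}r<\infty$ for $\mu$-a.e. $x$, then $\mu$ is $n$-rectifiable.
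\end{theorem}

For the converse of Theorem \ref{thm:W2} see \cite{Dab2}.

\section{Sketch of the proof}\label{sec:sketch}

In Section \ref{sec:coeff} we merge $\alpha$ and $\beta_2$ into one coefficient $\gamma$, whose plane must pass through the center of the ball. In Section \ref{sec:doubling} we show that $\gamma$ is square summable over the scales $r_k=100^{-k}$. This remains true if the center at scale $r_k$ is moved to a nearby random point with law $\mu$. Pointwise doubling is obtained along the way.

The main lemma, stated in Section \ref{sec:main}, says that a smoothed density of $\mu$ has a positive and finite limit almost everywhere. It applies equally to linear images of $\mu$. A linear map divides the density by its Jacobian on the approximating plane, so these Jacobians converge, and then so do the planes. Rectifiability follows by the usual cone argument.

Section \ref{sec:chain} proves the main lemma. Let $\theta_k(x)$ be a smoothed density at scale $r_k$. Then $\theta_{k+1}(x)/\theta_k(x)=1+O(\gamma)$, which is not enough, because $\gamma$ is only square summable. So we let the point move. We construct a Markov chain $(X_k)$, with each $X_k$ of law $\mu$, for which $\theta_{k+1}(X_{k+1})/\theta_k(X_k)$ has conditional mean $1+O(\gamma^2)$ and conditional variance $O(\gamma^2)$. The product of such ratios converges to a positive number.

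Several ingredients are borrowed. The comparison of planes in Lemma \ref{lem:center} is a variant of \cite[Lemma 3.4]{Dab} and of estimates in \cite[Section 3]{ATT}. The use of $\beta_2$ and Fubini's theorem to keep typical points near the approximating planes comes from \cite{AT,Dab}. Centered coefficients and densities with respect to ellipsoids are studied, for other purposes, in \cite{CGTW}. The chain is that of Metropolis et al.\ \cite{Met}, and our smoothing kernel is an infinite convolution of the kind considered in \cite{JW}. Controlling a product of density ratios by a sum of squares is the mechanism behind Kakutani's theorem \cite{Kak}. The closest precedent for $\alpha$ numbers is \cite{Orp}, where the case $n=d=1$ is reduced to mass ratios of dyadic intervals. Revealing a random point with increasing precision in order to create martingales is also the idea of stochastic localization \cite{Eld}. To our knowledge, the one-step estimate in Lemma \ref{lem:step} and the recovery of tangent planes from linear images are new in this context.

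\subsection*{Notation}
Balls are open, $B_r=B(0,r)$, and $r_k=100^{-k}$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $n$, $d$ and a bump function $\rho$ fixed in Section \ref{sec:main}, unless a subscript says otherwise. We write $G(d,n)$ for the set of $n$-dimensional linear subspaces of $\R^d$, and $\sigma_V=\Hh^n|_V$ for $V\in G(d,n)$. The orthogonal projection onto a plane $L$ is $\Pi_L$. The image of $\mu$ under a map $T$ is $T_*\mu$, and $\mu_{x,r}$ is its image under $z\mapsto(z-x)/r$.

We use two consequences of the differentiation theorem for a Radon measure $\mu$ on $\R^d$ \cite[Theorem 2.12, Corollary 2.14]{Mat}. For every Borel set $E$,
\begin{align}
\lim_{r\to0}\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))}&=1\qquad\text{for $\mu$-a.e. $x\in E$,}\label{eq:dens}\\
\liminf_{r\to0}\ r^{-d}\mu(B(x,r))&>0\qquad\text{for $\mu$-a.e. $x\in\R^d$.}\label{eq:lower}
\end{align}

\section{Estimates of flatness coefficients}\label{sec:coeff}

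In this section $\mu$ is any Radon measure. The first lemma, which reduces Theorem \ref{thm:W2} to Theorem \ref{thm:main}, is taken from \cite[Lemma 3.1]{Dab}; we repeat the short proof.

\begin{lemma}\label{lem:alpha2}
For $x\in\supp\mu$ and $r>0$, both $\beta_{\mu,2}(x,r)$ and $\alpha_\mu(x,r)$ are at most $\alpha_{\mu,2}(x,r)$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$. Let $\pi$ have marginals $\chi_B\mu$ and $a\chi_B\Hh^n|_L$, and put $I=\int|z-w|^2\,d\pi$. Since $\chi_B=1$ on $B$, we have $\int_B\dist(z,L)^2\,d\mu\le I$. For $g\in\Lip_1(B)$, Cauchy--Schwarz gives
\[
\Big|\int g\,d\mu-a\int_Lg\,d\Hh^n\Big|=\Big|\int\big(g(z)-g(w)\big)\,d\pi\Big|\le\mu(B(x,3r))^{1/2}I^{1/2}.
\]
Now take the infimum over $\pi$ and $L$.
\end{proof}

Define the \emph{centered coefficient}
\[
\gamma_\mu(x,r)=\inf_{c>0,\ V\in G(d,n)}\bigg[F_{B_1}(c\mu_{x,r},\sigma_V)+\Big(c\int_{B_1}\dist(z,V)^2\,d\mu_{x,r}(z)\Big)^{1/2}\bigg].
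\]
The bracket is lower semicontinuous in $x$ and continuous in $(c,V)$, so $\gamma_\mu(\cdot,r)$ is Borel. Letting $c\to0$ shows that $\gamma_\mu\lesssim1$. Like $\alpha_\mu$ and $\beta_{\mu,2}$, the coefficient $\gamma_\mu$ is invariant under translations, dilations, and multiplication of $\mu$ by a positive constant.

\begin{lemma}\label{lem:basic}
\textup{(a)} There are dimensional constants $\ve_1>0$ and $K_1$ such that $\gamma_\mu(x,r)<\ve_1$ implies $\mu(B(x,r/2))\le K_1\,\mu(B(x,r/200))$.

\textup{(b)} If $A:\R^d\to\R^d$ is linear and $|Az|\ge|z|$ for all $z$, then $\gamma_{A_*\mu}(Ax,r)\lesssim_A\gamma_\mu(x,r)$.
\end{lemma}

\begin{proof}
(a) Let $\nu=c\mu_{x,r}$ satisfy $F_{B_1}(\nu,\sigma_V)<\ve_1$. The test function $(\frac34-|z|)_+$ gives $\nu(B_{1/2})\lesssim1$. Since $0\in V$, the test function $(\frac1{200}-|z|)_+$ gives $\nu(B_{1/200})\gtrsim1$ when $\ve_1$ is small.

(b) We have $(A_*\mu)_{Ax,r}=A_*(\mu_{x,r})$ and $\sigma_{AV}=J\,A_*\sigma_V$, where $J\le\|A\|^n$ is the Jacobian of $A|_V$. Also $A^{-1}(B_1)\subset B_1$ and $\dist(Az,AV)\le\|A\|\dist(z,V)$. Hence replacing the pair $(c,V)$ by $(Jc,AV)$ increases the bracket by at most a factor depending on $A$.
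\end{proof}

On average, little is lost by forcing the plane through the center.

\begin{lemma}\label{lem:center}
If $x\in\supp\mu$ and $8r\le s\le16r$, then
\begin{equation}\label{eq:center}
\frac{\mu(B(x,r))}{\mu(B(x,48r))^2}\int_{B(x,r)}\gamma_\mu(y,r)^2\,d\mu(y)\lesssim\alpha_\mu(x,s)^2+\beta_{\mu,2}(x,s)^2.
\end{equation}
\end{lemma}

\begin{proof}
Normalize so that $x=0$, $r=1$ and $\mu(B_1)=1$. Put $K=\mu(B_{48})\ge1$ and fix $\ve>K(\alpha_\mu(0,s)+\beta_{\mu,2}(0,s))$. There are a measure $\sigma=c\,\Hh^n|_L$ and an $n$-plane $L'$ meeting $B_{16}$ such that
\begin{equation}\label{eq:two}
F_{B_8}(\mu,\sigma)\lesssim\ve,\qquad \int_{B_8}\dist(z,L')^2\,d\mu\lesssim\frac{\ve^2}{K}.
\end{equation}
We claim that every $y\in B_1$ satisfies
\begin{equation}\label{eq:claim}
\gamma_\mu(y,1)^2\lesssim\ve^2+Kt^2,\qquad\text{where }t=\dist(y,L').
\end{equation}
Integrating in $y$ and using \eqref{eq:two} then gives $\int_{B_1}\gamma_\mu(y,1)^2\,d\mu\lesssim\ve^2$, which proves \eqref{eq:center}. As $\gamma_\mu\lesssim1$, in proving \eqref{eq:claim} we may assume that $\ve+t$ is below a small dimensional constant.

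Testing \eqref{eq:two} with $(2-|z|)_+$ shows that $L$ meets $B_2$ and that $c\gtrsim1$. Testing with $(4-|z|)_+\dist(z,L')$ and applying Cauchy--Schwarz, we find
\[
\int_{L\cap B_3}\dist(z,L')\,d\Hh^n\lesssim\ve+\int_{B_4}\dist(z,L')\,d\mu\lesssim\ve.
\]
The map $z\mapsto z-\Pi_{L'}z$ is affine, and $L\cap B_3$ is a disc of radius between $2$ and $3$. All norms on the space of affine maps are equivalent, so $\dist(z,L')\lesssim\ve(1+|z|)$ for every $z\in L$.

Let $L_y$ be the translate of $L'$ through $y$, and let $\Pi=\Pi_{L_y}$. Then
\[
|z-\Pi z|\le C(\ve+t)(1+|z|)\le\tfrac14(1+|z|),\qquad z\in L.
\]
In particular $\Pi$ is not constant on any line in $L$. So it is a $1$-Lipschitz affine bijection of $L$ onto $L_y$, and $\Pi_*\sigma=c'\Hh^n|_{L_y}$ with $c'\ge c\gtrsim1$. Moreover, $\Pi$ maps $L\setminus B_3$ into the complement of $B_2$, and $B(y,1)\subset B_2$. Hence
\[
F_{B(y,1)}(\sigma,\Pi_*\sigma)\le\int_{B_3}|z-\Pi z|\,d\sigma\lesssim c\,(\ve+t).
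\]
Together with \eqref{eq:two}, this yields
\[
F_{B(y,1)}\Big(\frac{\mu}{c'},\Hh^n|_{L_y}\Big)\lesssim\ve+t,\qquad
\frac1{c'}\int_{B(y,1)}\dist(z,L_y)^2\,d\mu\lesssim\ve^2+Kt^2,
\]
and \eqref{eq:claim} follows.
\end{proof}

\section{Doubling and square summability}\label{sec:doubling}

Let $\mu$ be a probability measure on $\R^d$. A sequence of random points $X,X_1,X_2,\dots$ on a common probability space is \emph{admissible} for $\mu$ if each of them has law $\mu$ and $|X_k-X|<r_k/2$ almost surely for all $k\ge1$. Consider the property
\begin{equation}\label{eq:S}
\sum_{k\ge1}\gamma_\mu(X_k,r_k)^2<\infty\quad\text{a.s., for every admissible sequence.}\tag{S}
\end{equation}
The choice $X_k=X$ is admissible, so \eqref{eq:S} implies that $\gamma_\mu(x,r_k)\to0$ for $\mu$-a.e. $x$.

\begin{lemma}\label{lem:S}
A probability measure satisfying \eqref{eq:hyp} has property \eqref{eq:S}.
\end{lemma}

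\begin{proof}
For $x\in\supp\mu$ and $k\ge1$ let
\[
D_k(x)=\frac{\mu(B(x,r_{k-1}/2))}{\mu(B(x,r_k/2))}=\frac{\mu(B(x,50r_k))}{\mu(B(x,r_k/2))}.
\]
We first prove that every admissible sequence satisfies
\begin{equation}\label{eq:weighted}
\sum_{k\ge1}\frac{\gamma_\mu(X_k,r_k)^2}{D_k(X)^2}<\infty\quad\text{a.s.}
\end{equation}
Let $a_k(x)$ be the left hand side of \eqref{eq:center} for $r=r_k$. Integrate \eqref{eq:center} over $s\in[8r_k,16r_k]$ against $ds/s$ and sum in $k$. By \eqref{eq:hyp}, $\sum_ka_k<\infty$ $\mu$-a.e. Fix $M$ and set
\[
E=\Big\{x\in\supp\mu:\sum_ka_k(x)\le M\Big\},\qquad
w_k(y)=\int_{E\cap B(y,r_k)}\frac{\mu(B(x,r_k))}{\mu(B(x,48r_k))^2}\,d\mu(x).
\]
Each $X_k$ has law $\mu$, so Fubini's theorem gives
\[
\E\sum_k\gamma_\mu(X_k,r_k)^2\,w_k(X_k)=\int_E\sum_ka_k\,d\mu\le M.
\]
If $x\in B(X,r_k/2)$, then $x\in B(X_k,r_k)$, $B(x,r_k)\supset B(X,r_k/2)$ and $B(x,48r_k)\subset B(X,50r_k)$. Therefore
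\[
w_k(X_k)\ge\frac{\mu(E\cap B(X,r_k/2))}{\mu(B(X,r_k/2))}\cdot\frac1{D_k(X)^2}.
\]
By \eqref{eq:dens}, the first factor tends to $1$ almost surely on the event $\{X\in E\}$. Letting $M\to\infty$ proves \eqref{eq:weighted}.

It remains to show that $\sup_kD_k(x)<\infty$ for $\mu$-a.e. $x$. Put $K=\max(K_1,2\cdot100^d)$. By \eqref{eq:lower}, at almost every $x$,
\[
D_1(x)\cdots D_k(x)\le\mu(B(x,r_k/2))^{-1}\lesssim_x100^{dk},
\]
so $D_k(x)\le K$ for infinitely many $k$. Also, \eqref{eq:weighted} with $X_k=X$ shows that $\gamma_\mu(x,r_k)/D_k(x)\to0$ at almost every $x$. Thus, for all large $k$, Lemma \ref{lem:basic}(a) gives
\[
D_k(x)\le K\quad\Longrightarrow\quad\gamma_\mu(x,r_k)<\ve_1\quad\Longrightarrow\quad D_{k+1}(x)\le K.
\]
By induction, $D_k(x)\le K$ from some index on.
\end{proof}

\begin{remark}
We have just seen that \eqref{eq:hyp} implies the doubling hypothesis of Theorem \ref{thm:B}, so one could finish by quoting \cite{ATT}. That would only move the difficulty elsewhere, and we continue with a direct proof.
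\end{remark}

\section{Main Lemma}\label{sec:main}

Fix a smooth radial function $\rho\ge0$ on $\R^d$, nonincreasing in $|z|$ and supported in $B_{1/10}$, such that $\int\rho\,d\sigma_V=1$ for $V\in G(d,n)$. For $k\ge0$ write $\rho_k(z)=r_k^{-n}\rho(z/r_k)$.

\begin{lemma}[Main Lemma]\label{lem:main}
If a probability measure $\mu$ has property \eqref{eq:S}, then for $\mu$-a.e. $x$ the limit $\lim_{k\to\infty}\rho_k*\mu(x)$ exists and lies in $(0,\infty)$.
\end{lemma}

We prove this in Section \ref{sec:chain}. First we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main} using Lemma \ref{lem:main}]
The coefficients $\alpha_\mu$ and $\beta_{\mu,2}$ are at most $1$, so only small scales matter in \eqref{eq:hyp}. After restricting $\mu$ to a large open ball and normalizing, we may assume that it is a probability measure. By Lemma \ref{lem:S} it has property \eqref{eq:S}.

\smallskip
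\emph{Step 1: tangent planes.} Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Let $e$ be either $0$ or one of the vectors $e_i+e_j$, $1\le i\le j\le d$, and put $A_e=(I+e\otimes e)^{1/2}$. Then $|A_ez|^2=|z|^2+(z\cdot e)^2$, and the Jacobian of $A_e$ on $V\in G(d,n)$ is $(1+|\Pi_Ve|^2)^{1/2}$.

Since $A_e^{-1}$ is $1$-Lipschitz, it sends admissible sequences for $(A_e)_*\mu$ to admissible sequences for $\mu$. By Lemma \ref{lem:basic}(b), $(A_e)_*\mu$ therefore has property \eqref{eq:S}. Applying Lemma \ref{lem:main} to these finitely many measures, we see that for $\mu$-a.e. $x$ all the limits
\[
\Theta_e=\lim_{k\to\infty}r_k^{-n}\int\rho(A_ez)\,d\mu_{x,r_k}(z)
\]
exist in $(0,\infty)$. Fix such an $x$ at which also $\gamma_\mu(x,r_k)\to0$, and choose $c_k$, $V_k$ with $F_{B_1}(c_k\mu_{x,r_k},\sigma_{V_k})\to0$. Testing with $\rho\circ A_e$ gives
\[
c_kr_k^n\,\big(\Theta_e+o(1)\big)=\big(1+|\Pi_{V_k}e|^2\big)^{-1/2}+o(1).
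\]
The case $e=0$ shows that $c_kr_k^n\to1/\Theta_0$. The other cases then show that each $|\Pi_{V_k}(e_i+e_j)|^2$ converges. By polarization the matrices $\Pi_{V_k}$ converge, so $V_k\to V$ for some $V\in G(d,n)$. Hence $F_{B_1}(r_k^{-n}\mu_{x,r_k},\Theta_0\sigma_V)\to0$.

It follows that
\begin{equation}\label{eq:tangent}
r^{-n}\mu_{x,r}\rightharpoonup\Theta_0\,\sigma_V\qquad\text{as }r\to0.
\end{equation}
Indeed, let $g$ be Lipschitz and supported in $B_R$. Given a small $r$, choose $k$ with $r_{k+1}<Rr\le r_k$, and test at scale $r_k$ with $t^{-n}g(\cdot/t)$, where $t=r/r_k$. These functions are supported in $B_1$ and have uniformly bounded Lipschitz constants.

\smallskip
\emph{Step 2: rectifiability.} It is classical that \eqref{eq:tangent} at almost every point implies rectifiability \cite[\S11]{Sim}. Here is the argument. Let $W$ range over a countable dense subset of $G(d,n)$, and $i,j$ over the positive integers. Let $E_{W,i,j}$ be the set of $x$ such that, for all $r<1/j$,
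\[
\frac{r^n}{i}\le\mu(B(x,r))\le i\,r^n,\qquad
\mu\big(\{z\in B(x,5r):\dist(z-x,W)\ge r\}\big)<\frac{r^n}{i}.
\]
A point satisfying \eqref{eq:tangent} belongs to one of these sets: take $W$ close to $V$, then $i$ large, then $j$ large. The bound $\mu(B(x,r))\le ir^n$ shows that every $\Hh^n$-null subset of $E_{W,i,j}$ is $\mu$-null. Hence $\mu\ll\Hh^n$.

Let $x,y\in E_{W,i,j}$ and $|x-y|=4r$ with $0<r<1/j$. If $\dist(y-x,W)\ge2r$, then $B(y,r)$ is contained in $\{z\in B(x,5r):\dist(z-x,W)\ge r\}$. This is impossible, as the ball has measure at least $r^n/i$. Thus $|\Pi_W(y-x)|\ge|y-x|/2$. Each subset of $E_{W,i,j}$ of diameter less than $1/j$ is therefore a Lipschitz image of a subset of $W$, and the Lipschitz map extends to all of $W$. So $\mu$ is $n$-rectifiable.
\end{proof}

\section{Convergence of densities along a Markov chain}\label{sec:chain}

\subsection{A self-similar kernel}
Let $U_0,U_1,\dots$ be independent random vectors in $\R^n$ with density $\rho|_{\R^n}$. Let $\phi$ be the density of $\sum_{k\ge0}r_kU_k$, and put $\phi_k(z)=r_k^{-n}\phi(z/r_k)$. Splitting off $U_0$ shows that $\phi=\rho*\phi_1$ on $\R^n$. The function $\phi$ is smooth, radial, and supported in $B_{1/9}$. Its profile is a smooth even function on $\R$, so $\phi$ extends to a smooth radial function on $\R^d$, which we denote by the same letter. For every $V\in G(d,n)$ we then have $\int\phi\,d\sigma_V=1$, and $\phi_1*(\rho\,\sigma_V)=\phi$ on $V$.

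Off $V$ these identities fail only to second order. Write $\delta(z)=\dist(z,V)$, and let $\psi$ be any of $\rho,\phi,\phi_1$. At points of $V$ the gradient of $\psi$ lies in $V$, so Taylor's formula gives
\[
|\psi(z-v)-\psi(\Pi_Vz-v)|\lesssim\delta(z)^2,\qquad v\in V,\ z\in\R^d.
\]
Consequently, for all $z\in\R^d$,
\begin{align}
\psi*\sigma_V(z)&=1+O(\delta(z)^2),\label{eq:k1}\\
\phi_1*(\rho\,\sigma_V)(z)&=\phi(z)+O(\delta(z)^2).\label{eq:k2}
\end{align}
Since $\rho$ is nonincreasing in $|z|$, we also have $\rho*\sigma_V\le1$ everywhere.

\subsection{One step of the chain}
For a Radon measure $\mu$ and $k\ge0$ set
\[
m_k=\rho_k*\mu,\qquad\theta_k=\phi_k*\mu.
\]
Note that $m_k>0$ on $\supp\mu$. For $x,y\in\supp\mu$ define
\[
p_k(x,y)=\frac{\rho_k(x-y)}{\max(m_k(x),m_k(y))},\qquad q_k(x)=1-\int p_k(x,y)\,d\mu(y)\ge0.
\]
Let $P_k(x,\cdot)$ be the probability measure obtained by adding to $p_k(x,\cdot)\,\mu$ an atom of mass $q_k(x)$ at $x$. It is concentrated on $B(x,r_k/10)$. Because $p_k$ is symmetric, $P_k$ preserves $\mu$: for every Borel set $E\subset\supp\mu$,
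\begin{equation}\label{eq:inv}
\int P_k(x,E)\,d\mu(x)=\int_E(1-q_k)\,d\mu+\int_Eq_k\,d\mu=\mu(E).
\end{equation}
The next lemma contains all the cancellation needed in the paper.

\begin{lemma}\label{lem:step}
There is $\ve_0>0$ such that the following hold whenever $x\in\supp\mu$ and $\gamma:=\gamma_\mu(x,r_k)<\ve_0$.

\textup{(a)} We have $0<\theta_k(x)=(1+O(\gamma))\,m_k(x)$, and $m_k(y)\le(1+C\gamma)\,m_k(x)$ for $y\in B(x,r_k/2)$.

\textup{(b)} If $Y$ has law $P_k(x,\cdot)$, then $\xi=\theta_{k+1}(Y)/\theta_k(x)-1$ satisfies
\[
|\E\,\xi|+\E\,\xi^2\lesssim\gamma^2.
\]
\end{lemma}

\begin{proof}
It suffices to prove the estimates with any $\ve\in(\gamma,\ve_0)$ in place of $\gamma$. Replacing $\mu$ by $c\mu_{x,r_k}$ multiplies $m_k,\theta_k,\theta_{k+1}$ by a common constant and rescales $P_k$ to $P_0$. So we may assume that $x=0$, $k=0$, and that for some $V\in G(d,n)$, with $\sigma=\sigma_V$ and $\eta=\mu-\sigma$,
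\begin{equation}\label{eq:flat}
\Big|\int g\,d\eta\Big|\le\ve\Lip(g)\quad\text{if }\supp g\subset B_1,\qquad\int_{B_1}\delta^2\,d\mu\le\ve^2.
\end{equation}
Testing with translates of $\psi\in\{\rho,\phi,\phi_1\}$ and of its partial derivatives, we get
\begin{equation}\label{eq:small}
|\psi*\eta|+|\nabla(\psi*\eta)|\lesssim\ve\qquad\text{on }B_{1/2}.
\end{equation}
Hence $m_0(0)=1+O(\ve)$, $\theta_0(0)=1+O(\ve)$, and $m_0\le1+C\ve$ on $B_{1/2}$. This proves (a).

It also shows that $p_0(0,y)=(1+O(\ve))\rho(y)$, and so $q_0(0)=O(\ve)$. Thus the law of $Y$ differs from $\rho\mu$ by $O(\ve)$ in total variation. Since $\delta(0)=0$, \eqref{eq:flat} gives $\E\,\delta(Y)^2\lesssim\ve^2$. Put $u=\phi_1*\eta$. By \eqref{eq:k1},
\begin{equation}\label{eq:theta1}
\theta_1(Y)=1+u(Y)+O(\delta(Y)^2).
\end{equation}
In view of \eqref{eq:small}, $\xi=O(\ve+\delta(Y)^2)$. As $\delta(Y)\le1$, it follows that $\E\,\xi^2\lesssim\ve^2$.

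To compute the mean, we use that $u$ is already of size $\ve$:
\[
\E\,u(Y)=\int u\rho\,d\mu+O(\ve^2)=\int u\rho\,d\sigma+O(\ve^2).
\]
The first equality comes from the total variation bound. The second comes from \eqref{eq:flat}, because $\Lip(u\rho)\lesssim\ve$ by \eqref{eq:small}. Next, by Fubini's theorem and \eqref{eq:k2},
\[
\int u\rho\,d\sigma=\int\phi_1*(\rho\sigma)\,d\eta=\int\phi\,d\eta+O\Big(\int_{B_1}\delta^2\,d\mu\Big)=\theta_0(0)-1+O(\ve^2).
\]
Here we used that both kernels are supported in $B_1$, and that $\delta=0$ on $\supp\sigma$. Taking expectations in \eqref{eq:theta1} now gives $\E\,\theta_1(Y)=\theta_0(0)+O(\ve^2)$, that is, $\E\,\xi=O(\ve^2)$.
\end{proof}

\subsection{Proof of the Main Lemma}
Let $\mu$ be a probability measure with property \eqref{eq:S}. Let $(X_k)_{k\ge1}$ be the Markov chain in which $X_1$ has law $\mu$ and $X_{k+1}$ is drawn from $P_k(X_k,\cdot)$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $X_1,\dots,X_k$. By \eqref{eq:inv} every $X_k$ has law $\mu$. Since $|X_{k+1}-X_k|\le r_k/10$, the chain converges to a point $X$, which also has law $\mu$, and $|X-X_k|\le r_k/9$. So the sequence is admissible, and $\gamma_k=\gamma_\mu(X_k,r_k)$ satisfies $\sum_k\gamma_k^2<\infty$ almost surely.

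Fix $M$, and consider the events
\[
G_k=\{\gamma_k<\ve_0,\ \ \gamma_1^2+\dots+\gamma_k^2\le M\}\in\mathcal F_k.
\]
Put $\xi_k=\theta_{k+1}(X_{k+1})/\theta_k(X_k)-1$ on $G_k$, and $\xi_k=0$ off $G_k$. Let $b_k=\E[\xi_k\mid\mathcal F_k]$. By Lemma \ref{lem:step}(b),
\[
\E\sum_k\big(|b_k|+\xi_k^2\big)\lesssim\E\sum_k\gamma_k^2\,\one_{G_k}\le M.
\]
Thus the partial sums of $\sum_k(\xi_k-b_k)$ form an $L^2$-bounded martingale, and such a martingale converges almost surely \cite[Chapter 12]{Wil}. Therefore $\sum_k\xi_k$ and $\sum_k\xi_k^2$ both converge almost surely. Hence so does $\sum_k\log(1+\xi_k)$, once finitely many terms are omitted.

On the event $\{\sum_k\gamma_k^2\le M\}$, the event $G_k$ occurs for all large $k$, and then
\[
\log(1+\xi_k)=\log\theta_{k+1}(X_{k+1})-\log\theta_k(X_k).
\]
Letting $M\to\infty$, we conclude that $\theta_k(X_k)$ converges almost surely to a limit in $(0,\infty)$.

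Finally, both $\gamma_\mu(X_k,r_k)$ and $\gamma_\mu(X,r_k)$ tend to $0$ almost surely. Lemma \ref{lem:step}(a), applied at $X_k$ and at $X$, gives
\[
\frac{\theta_k(X_k)}{m_k(X_k)}\to1,\qquad
\limsup_{k\to\infty}\frac{m_k(X)}{m_k(X_k)}\le1,\qquad
\limsup_{k\to\infty}\frac{m_k(X_k)}{m_k(X)}\le1.
\]
So $m_k(X)=\rho_k*\mu(X)$ converges almost surely to the same limit as $\theta_k(X_k)$. Since $X$ has law $\mu$, this proves Lemma \ref{lem:main}, and with it Theorems \ref{thm:main} and \ref{thm:W2}.\qed

\end{document}
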